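\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\algprobm}[1]{\textsc{#1}\xspace}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Problem}

\title{On the Complexity of Identifying Graphs of Bounded Eigenvalue Multiplicity: Quasipolynomial Dependence on the Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

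\begin{document}
\maketitle

\begin{abstract}
We give a deterministic isomorphism test for $n$-vertex graphs whose eigenvalues have multiplicity at most $k$, running in time $2^{(\log k)^{O(1)}} n^{O(1)}$. The best previous bound was $k^{O(k)} n^{O(1)}$ (Evdokimov \& Ponomarenko, Combinatorica '99; Arvind \& Rattan, 2014). Since $k \leq n$ for every graph, a better than quasipolynomial dependence on $k$ would improve Babai's bound for general \algprobm{Graph Isomorphism}. The same bound holds for permutational similarity of matrices with at most $k$ equal Jordan blocks.

Our strategy comes from isomorphism testing of Fitting-free groups, where the expensive subroutines are confined to a small permutation domain. We show that the spectrum of a graph supplies such domains: we can embed the automorphism group into a known product of groups $A \wr \Sym(K)$, with $A$ Abelian and $K \leq 2^{O(\log^4 k)}$. We then deal with the Abelian part by linear algebra, so that Babai's algorithm is only run on domains whose size is independent of $n$.
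\end{abstract}

\section{Introduction}

In the \algprobm{Graph Isomorphism} problem (\algprobm{GI}), we are handed two graphs on $n$ vertices and must decide whether some bijection between their vertex sets preserves adjacency. The fastest general algorithm is due to Babai \cite{Bab16} and runs in time $2^{(\log n)^{O(1)}}$. Like the algorithm of Luks for bounded degree \cite{Luk82}, it solves the more general \algprobm{String Isomorphism} problem for permutation groups.

Babai's theorem changed what one should expect from parameterized algorithms for \algprobm{GI}. When a parameter $k$ is at most $n$, a running time that is exponential in $k$ loses to the general algorithm once $k$ exceeds some power of $\log n$. Grochow and Qiao's observation that special cases can be obstacles to the general problem \cite{GQ17} applies here too, and it is natural to ask for parameterized bounds that remain competitive for all $k$. Grohe, Neuen, and Schweitzer \cite{GNS23} obtained time $n^{(\log k)^{O(1)}}$ for graphs of maximum degree $k$, and proposed looking for such bounds under other parameters. They have since been found for treewidth \cite{Wie20}, genus \cite{Neu22}, and the size of an excluded minor \cite{GNW23}. A bound of the form $2^{(\log k)^{O(1)}} n^{O(1)}$ is stronger still, as it is also fixed-parameter tractable.

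One of the oldest parameters for \algprobm{GI} is the \emph{eigenvalue multiplicity}, that is, the largest dimension of an eigenspace of the adjacency matrix. Babai, Grigoryev, and Mount \cite{BGM82} gave an $n^{O(k)}$-time test for graphs of eigenvalue multiplicity at most $k$, and Babai \cite{Bab86} gave a Las Vegas parallel algorithm for fixed $k$. Evdokimov and Ponomarenko \cite{EP99a} showed that the problem is fixed-parameter tractable, even for edge-colored graphs with at most $k$ equal Jordan blocks. Arvind and Rattan \cite{AR14} later gave a geometric algorithm based on the lattice isomorphism test of Haviv and Regev \cite{HR14}. The best bound from this line of work is $k^{O(k)} n^{O(1)}$. To the best of our knowledge, neither $2^{O(k)} n^{O(1)}$ nor $n^{(\log k)^{O(1)}}$ has appeared in the literature.

The natural divide-and-conquer strategy for this class projects the vertices onto each eigenspace, lists the symmetries of each projection, and then assembles the results. It cannot beat $k!$, because a configuration of points in dimension $k$ may have that many symmetries. Nor can we simply run Babai's algorithm on each projection, since a projection may contain $n$ distinct points even when $k=2$.

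\medskip
\noindent\textbf{Main Results.} We show that the dependence on the eigenvalue multiplicity can be made quasipolynomial. We assume $k \geq 2$ throughout, and logarithms are to base $2$.

\begin{theorem} \label{thm:main}
Isomorphism of $n$-vertex graphs of eigenvalue multiplicity at most $k$ can be decided deterministically in time $2^{(\log k)^{O(1)}} n^{O(1)}$. If the graphs are isomorphic, then an isomorphism and generators for the automorphism group can be found within the same bound.
\end{theorem}

Theorem~\ref{thm:main} extends the range in which a polynomial-time test is known from $k = O(\log n/\log\log n)$ to $k \leq 2^{(\log n)^{\epsilon}}$, for an absolute constant $\epsilon > 0$. The form of the bound is also the best we can hope for without progress on the general problem. Every graph has eigenvalue multiplicity at most $n$, so a test running in time $h(k)n^{O(1)}$ decides \algprobm{GI} in time $h(n)n^{O(1)}$.

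Our proof does not need the matrix to be symmetric, or even diagonalizable. Call two square matrices \emph{permutationally similar} if they are conjugate by a permutation matrix.

\begin{theorem} \label{thm:matrices}
Let $M_1, M_2$ be $n \times n$ complex matrices, each with at most $k$ Jordan blocks of any given size and eigenvalue. Given only which of their entries are equal, we can decide whether $M_1$ and $M_2$ are permutationally similar, and find the coset of all permutations witnessing this, in deterministic time $2^{(\log k)^{O(1)}} n^{O(1)}$.
\end{theorem}

This covers the Jordan block parameter of \cite{EP99a}. It also covers directed graphs, and graphs for which it is the Laplacian or the distance matrix that has small multiplicities. Both theorems rest on the following structural result, which is stated in full as Theorem~\ref{thm:covers}.

\begin{theorem} \label{thm:structure}
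Given an $n$-vertex graph $\Gamma$ of eigenvalue multiplicity at most $k$, we can construct in time $2^{(\log k)^{O(1)}} n^{O(1)}$ a permutation group
\[
\prod_{i=1}^{r} A_i \wr \Sym(K_i), \qquad \text{with each $A_i$ Abelian and each } K_i \leq 2^{O(\log^4 k)},
\]
acting on a set of pairs of vertices on which $\Aut(\Gamma)$ acts faithfully as a subgroup of this product.
\end{theorem}

\begin{remark}
We use Babai's \algprobm{String Isomorphism} algorithm as a black box, so we do not obtain a new proof of his theorem. If it runs in time $2^{O(\log^{\kappa} m)}$ on a domain of size $m$, then our bound is $2^{O(\log^{4\kappa} k)} n^{O(1)}$. Helfgott's analysis \cite{Hel17} gives $\kappa = 3$. We have not tried to optimize the exponent.
\end{remark}

\medskip
\noindent\textbf{Methods.} Our starting point is the strategy that Grochow, Johnson, and Levet \cite{GJL25}, building on \cite{BCGQ11, BCQ12}, use for Fitting-free groups. A Fitting-free group of order $n$ permutes the $O(\log n)$ simple factors of its socle. They run \algprobm{GI}-hard subroutines only on this small domain, and they treat the action inside each factor as a twist of one coordinate, as in \algprobm{Twisted Code Equivalence}. We organize the isomorphism test for graphs in the same way, and this requires two new ingredients.

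First, a graph has no socle, so the small domain has to be found. In general it is not a partition of the vertices: a cycle of prime length has eigenvalue multiplicity $2$, and its automorphism group is primitive. We look among \emph{pairs} of vertices instead. An uncertainty principle shows that any two vertices in the same Weisfeiler--Leman color class are distinguished by a constant-over-$k$ fraction of that class, even if we only count vertices that are related to one of them by a relation of valency $O(k)$. We deduce that the pairs in relations of small valency have few different stabilizers (Section~\ref{sec:stabilizers}). Pairs with equal stabilizers determine one another. This yields a large Abelian group that commutes with all automorphisms, and its orbits form the small domain (Section~\ref{sec:covers}).

Second, the twisting groups may have order close to $n$, and the dynamic program for \algprobm{Twisted Code Equivalence} is exponential in the size of the domain. For Abelian twists we replace it by a descent through subgroups of prime index (Section~\ref{sec:twisted}). A small prime can be absorbed into the domain. A large prime does not divide the order of the group acting on the domain, and then linear algebra removes the twist.

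\medskip
\noindent\textbf{Further Related Work.} Evdokimov and Ponomarenko \cite{EP99a} introduced the use of multiplicities of coherent (cellular) algebras for this problem. See also \cite{EP99b} for inequalities between these multiplicities and combinatorial parameters. Counting the points that distinguish a given pair goes back to Babai \cite{Bab81}, and coherent configurations on tuples were studied in \cite{EKP99}. Cutting down a group one small window at a time is the method of \cite{Bab79, FHL80} for bounded color classes. Lemma~\ref{lem:abelian} is an algorithmic form of a theorem of Isaacs and Passman \cite{IP64}, for which better existential bounds are known \cite{CHMN15}. Finally, Weisfeiler--Leman refinement of fixed dimension cannot do the job alone: Hordan, Dym, and Seppelt \cite{HDS26} showed that it already fails on multigraphs with simple spectrum.

\section{Preliminaries}

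\subsection{Graphs and Groups}

\noindent\textbf{Graphs.} A \emph{colored graph} on a finite set $V$ is a function $\gamma$ from $V \times V$ to a set of colors, such that no color occurs both on and off the diagonal. Its automorphisms are the permutations $g$ of $V$ with $\gamma(gx,gy) = \gamma(x,y)$ for all $x,y$. A binary relation is \emph{thin} if it is the graph of an injective partial function.

\medskip
\noindent\textbf{Groups.} Groups act on the left, and $H_y$ denotes the stabilizer of $y$ in $H$. An action is \emph{semiregular} if all point stabilizers are trivial. A \emph{string} on a set $\Phi$ is a function $\sigma$ from $\Phi$ to a finite alphabet. If $G$ acts on $\Phi$, then $\Aut_G(\sigma)$ is the group of all $g \in G$ with $\sigma(gp) = \sigma(p)$ for every $p \in \Phi$.

\subsection{Permutation Group Algorithms}

Permutation groups are specified by generators, and an action is specified by the images of the generators. Orbits, kernels of actions, and preimages under an action can be computed in polynomial time, as can generating sets of size polynomial in the degree \cite{FHL80, Ser03}. We reduce generating sets in this way after every step without further comment.

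\begin{theorem}[{\cite{Bab16}; see also \cite{Hel17}}] \label{thm:Babai}
There is a constant $\kappa \geq 1$ such that, given $G \leq \Sym(\Phi)$ with $|\Phi| \leq m$ and a string $\sigma$ on $\Phi$, we can compute $\Aut_G(\sigma)$ deterministically in time $2^{O(\log^{\kappa} m)}$.
\end{theorem}

We fix $\kappa$ for the rest of the paper. We will use the theorem through two standard consequences.

\begin{lemma} \label{lem:window}
Let $m \geq 2$.
\begin{enumerate}[label=(\alph*)]
\item Let $G \leq \Sym(D)$ act on a set $\Phi$ with $|\Phi| \leq m$, and let $\sigma$ be a string on $\Phi$. We can compute $\Aut_G(\sigma)$ in time $2^{O(\log^{\kappa} m)}|D|^{O(1)}$.
\item Let $\gamma$ be a colored graph on $n$ vertices in which each diagonal color occurs at most $m$ times. We can compute $\Aut(\gamma)$ in time $2^{O(\log^{\kappa} m)} n^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Theorem~\ref{thm:Babai} to the image of $G$ in $\Sym(\Phi)$ and take the preimage of the result. For (b), let $V_1, \ldots, V_r$ be the classes of vertices with the same diagonal color. Start with $\prod_i \Sym(V_i)$, and apply (a) to the restriction of $\gamma$ to each $V_i \times V_j$ in turn.
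\end{proof}

\subsection{Weisfeiler--Leman and Coherent Configurations}

We refer to \cite{CP19} for the facts recalled here. A colored graph $c$ on $V$ is a \emph{coherent configuration} if the color $c(x,y)$ determines $c(y,x)$ and, for all colors $s,t$, determines the number of $z$ with $c(x,z) = s$ and $c(z,y) = t$. Its color classes are the \emph{basic relations}. The classes of vertices with the same diagonal color are the \emph{fibers}, and $c$ is \emph{homogeneous} if there is only one fiber. Each basic relation is a biregular relation between two fibers, which may coincide. The restriction of $c$ to a fiber is a homogeneous coherent configuration.

Every colored graph has a coarsest coherent refinement, its \emph{coherent closure}. The closure has the same automorphisms as the graph, and the $2$-dimensional Weisfeiler--Leman algorithm computes it in polynomial time.

When $c$ is homogeneous, the \emph{valency} $\val(x,y)$ is the number of $y'$ with $c(x,y') = c(x,y)$. It depends only on the color $c(x,y)$, and it satisfies
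\begin{equation} \label{eq:val}
\val(x,y) = \val(y,x), \qquad \val(x,z) \leq \val(x,y)\val(y,z).
\end{equation}
The equality holds by biregularity. For the inequality, coherence shows that each $z'$ with $c(x,z') = c(x,z)$ is reached from $x$ by a path with the colors $c(x,y)$ and $c(y,z)$.

\subsection{Multiplicities}

Let $c$ be a coherent configuration on $V$, and let $J_s$ be the $0/1$ matrix of the basic relation with color $s$. The complex span $\cA(c)$ of the matrices $J_s$ contains the identity, and it is closed under products and conjugate transposes. Hence, after a unitary change of basis,
\begin{equation} \label{eq:wedderburn}
\cA(c) = \bigoplus_{j} \mathrm{Mat}_{d_j}(\C) \otimes I_{m_j}.
\end{equation}
The \emph{multiplicity} of $c$ is $\mu(c) := \max_j m_j$. The multiplicity $\mu(\gamma)$ of a colored graph is that of its coherent closure. Below, a \emph{projection} is a nonzero Hermitian idempotent, and $\delta_x \in \C^V$ is the indicator vector of $x$. The next lemma collects known facts, and we include the short proofs.

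\begin{lemma}[cf. {\cite{EP99a, CP19}}] \label{lem:mult}
Let $c$ be a coherent configuration.
\begin{enumerate}[label=(\alph*)]
\item If some $M \in \cA(c)$ has at most $k$ Jordan blocks of any given size and eigenvalue, then $\mu(c) \leq k$.
\item We have $\mu(c) \leq k$ if and only if the identity is a sum of mutually orthogonal projections in $\cA(c)$, each of rank at most $k$.
\item Passing to a coherent refinement, or restricting to a fiber, does not increase $\mu$.
\item If $c$ is homogeneous, then $d_j \leq m_j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}[label=(\alph*)]
\item By \eqref{eq:wedderburn}, $M$ is similar to a matrix $\bigoplus_j M_j \otimes I_{m_j}$. Each Jordan block of $M_j$ thus occurs at least $m_j$ times in $M$.

\item Any projection in $\cA(c)$ has the form $\bigoplus_j P_j \otimes I_{m_j}$. Splitting each nonzero $P_j$ into rank-one projections writes it as a sum of mutually orthogonal projections in $\cA(c)$ of rank at most $\mu(c)$. Conversely, given $I = \sum_i E_i$ as in the statement, apply (a) to $\sum_i i E_i$.

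\item The algebra of a refinement contains $\cA(c)$, so the first claim follows from (b). For a fiber $\Omega$, split the coordinate projection onto $\C^{\Omega}$ as in the proof of (b). The summands are supported on $\Omega \times \Omega$, so they lie in the algebra of the restriction.

\item Fix a vertex $x$. The vectors $J_s\delta_x$ have disjoint nonempty supports, so $M \mapsto M\delta_x$ embeds the left regular module of $\cA(c)$ into $\C^V$. The $j$th irreducible module occurs $d_j$ times in the former and $m_j$ times in the latter. \qedhere
\end{enumerate}
\end{proof}

\section{Strings with Abelian twists over small domains} \label{sec:twisted}

The goal of this section is an extension of Lemma~\ref{lem:window}(a) to large sets that become small after dividing out an Abelian group.

\begin{proposition} \label{prop:twisted}
Let $G \leq \Sym(D)$ act on a set $\Delta$. Suppose we are given an Abelian semiregular group $A \leq \Sym(\Delta)$ that commutes with this action and has at most $K$ orbits, where $K \geq 2$. For any string $\sigma$ on $\Delta$, we can compute $\Aut_G(\sigma)$ in time $2^{O(\log^{\kappa} K)} (|D|+|\Delta|)^{O(1)}$.
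\end{proposition}

We first treat a single twist of prime order.

\begin{lemma} \label{lem:prime}
Let $p$ be a prime, and let $\cB$ be a set of size at most $K$. Suppose that $G \leq \Sym(D)$ acts on $\cB \times \F_p$ and commutes with the map $(B,j) \mapsto (B,j+1)$. We can compute the setwise stabilizer of $\cB \times \{0\}$ in $G$ in time $2^{O(\log^{\kappa} K)} (|D|+p)^{O(1)}$.
\end{lemma}

\begin{proof}
If $p \leq K$, then $|\cB \times \F_p| \leq K^2$ and Lemma~\ref{lem:window}(a) applies. So suppose that $p > K$.

The group $G$ acts on $\cB$, and hence on $W := \F_p^{\cB}$ by $(gw)(B) = w(g^{-1}B)$. Each $g \in G$ determines a vector $t_g \in W$ through $g(B,j) = (gB,\, j + t_g(gB))$. These vectors satisfy the cocycle identity
\[
t_{gh} = t_g + g\,t_h,
\]
and the group we want is $G^{*} := \{ g \in G : t_g = 0\}$.

Let $L$ be the kernel of the action of $G$ on $\cB$. On $L$, the map $h \mapsto t_h$ is a homomorphism. Its image $C$ is thus a subspace of $W$, spanned by the images of the generators of $L$. As $t_{ghg^{-1}} = g\,t_h$ for $h \in L$, this subspace is $G$-invariant. Since $G/L$ embeds in $\Sym(\cB)$ and $p > |\cB|$, the order of $G/L$ is invertible in $\F_p$.

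\textbf{Step 1.} By Maschke's theorem, there is a linear map $P : W \to W$ that commutes with $G$ and satisfies $PC = 0$ and $(I-P)W \subseteq C$. These conditions are linear equations in the entries of $P$, and commutation need only be imposed on generators. So we can find such a $P$ in polynomial time. Its kernel is exactly $C$.

\textbf{Step 2.} The map $g \mapsto Pt_g$ satisfies the cocycle identity and vanishes on $L$, so it is a function on $G/L$. If $u$ is its average over $G/L$, then averaging the cocycle identity over $h$ gives
\begin{equation} \label{eq:coboundary}
Pt_g = u - gu \qquad \text{for all } g \in G.
\end{equation}
Both sides of \eqref{eq:coboundary} satisfy the cocycle identity for any $u$. Thus any $u$ that satisfies \eqref{eq:coboundary} on the generators satisfies it on all of $G$, and we can find one by linear algebra. Now
\[
G_1 := \{ g \in G : t_g \in C\} = \{ g \in G : gu = u \}.
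\]
Viewing $u$ as a string on $\cB$, we compute $G_1$ by Lemma~\ref{lem:window}(a).

\textbf{Step 3.} For each generator $g$ of $G_1$, use linear algebra to find $h \in L$ with $t_h = -t_g$. Then $t_{hg} = 0$. Let $G_2 \leq G^{*}$ be generated by these elements $hg$ together with the kernel of the action of $G$ on $\cB \times \F_p$. That kernel is $L \cap G^{*}$. We have $G^{*} \leq G_1 = LG_2$ and $L \cap G^{*} \leq G_2$, and so $G^{*} = (L \cap G^{*})G_2 = G_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twisted}]
The \emph{profile} of a point $x \in \Delta$ is the string $w_x$ on $A$ given by $w_x(a) = \sigma(ax)$. Fix an order on $A$ and on the alphabet. For an $A$-orbit $B$, let $w_B$ be the lexicographically least profile of a point of $B$, and put $C_B := \{ x \in B : w_x = w_B \}$. Since $w_{ax}(a') = w_x(a'a)$, the set $C_B$ is a single orbit of the subgroup
\[
A(w_B) := \{ a \in A : w_B(a'a) = w_B(a') \text{ for all } a' \in A \}.
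\]
We claim that $g \in G$ preserves $\sigma$ if and only if
\begin{equation} \label{eq:profile}
w_{gB} = w_B \quad \text{and} \quad gC_B = C_{gB} \qquad \text{for every $A$-orbit } B.
\end{equation}
If $g$ preserves $\sigma$, then $w_{gx} = w_x$ for all $x$, as $g$ commutes with $A$. This gives \eqref{eq:profile}. Conversely, assume \eqref{eq:profile} and take $x \in C_B$. Then $w_{gx} = w_x$, so $\sigma(gax) = \sigma(agx) = \sigma(ax)$ for all $a \in A$. Thus $g$ preserves $\sigma$ on $B$, and the claim follows.

We first replace $G$ by the subgroup that preserves the string $B \mapsto w_B$. There are at most $K$ orbits, so Lemma~\ref{lem:window}(a) applies.

We then consider each value $w$ of this string in turn. Let $\cB := \{ B : w_B = w\}$, and choose a chain $A = A_0 > A_1 > \cdots > A_\ell = A(w)$ in which all indices are prime. Put
\[
X_i := \bigcup_{B \in \cB} A_i C_B.
\]
The current group preserves $X_0$. Every element satisfying \eqref{eq:profile} preserves each $X_i$, and every element preserving $X_\ell$ satisfies $gC_B = C_{gB}$ for all $B \in \cB$. So it suffices to pass, for $i = 0, \ldots, \ell-1$, from a group preserving $X_i$ to its subgroup preserving $X_{i+1}$.

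Let $p = |A_i : A_{i+1}|$, and pick $a \in A_i \setminus A_{i+1}$. The $A_{i+1}$-orbits in $X_i$ are the sets $a^j A_{i+1} C_B$, which we label by $(B,j) \in \cB \times \F_p$. The current group permutes them and commutes with $a$, and $X_{i+1}$ corresponds to $\cB \times \{0\}$. Lemma~\ref{lem:prime} therefore gives the required subgroup. In total we use that lemma at most $K\log|A|$ times, always with $p \leq |A| \leq |\Delta|$.
\end{proof}

\section{Stabilizers in configurations of small multiplicity} \label{sec:stabilizers}

Let $c$ be a homogeneous coherent configuration on a set $\Omega$ of size $N$, with $\mu(c) \leq k$. For $x \in \Omega$, define
\[
S(x) := \{ y \in \Omega : \val(x,y) \leq 2k \}, \qquad T(x) := \{ z \in \Omega : \val(x,z) \leq 8k^2 \}.
\]
Note that $x \in S(x) \subseteq T(x)$. We also set
\[
b := \lfloor \log 2k \rfloor, \qquad q := (8k^2)^{b}, \qquad f(k) := q^{1+\log q},
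\]
so that $f(k) = 2^{O(\log^4 k)}$. Our aim is a bound on the number of stabilizers that does not depend on $N$.

\begin{proposition} \label{prop:few}
Let $x \in \Omega$, and let $H \leq \Sym(T(x))$ fix $x$ and preserve the restriction of $c$ to $T(x) \times T(x)$. There are at most $f(k)$ distinct subgroups among the stabilizers $H_y$, $y \in S(x)$.
\end{proposition}

\subsection{Distinguishing points of small valency}

\begin{lemma} \label{lem:distinguish}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item For every $x \in \Omega$, we have $|S(x)| \geq N/(2k)$.
\item For distinct $u,v \in \Omega$, at least $N/(4k)$ points $z$ satisfy $\val(u,z) \leq 4k$ and $c(z,u) \neq c(z,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mult}(b), write $I = \sum_i E_i$ with mutually orthogonal projections $E_i \in \cA(c)$ of rank at most $k$. The valencies of the colors sum to $N$. So for any $h > 0$, fewer than $N/h$ colors have valency greater than $h$.

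\begin{enumerate}[label=(\alph*)]
\item There are at least $N/k$ projections $E_i$, and they are linearly independent. Hence there are at least $N/k$ colors, and at least $N/(2k)$ of them have valency at most $2k$. Each of these contributes a different point to $S(x)$.

\item Since $c$ is homogeneous, each $E_i$ has constant diagonal. Therefore
\[
\|E_i\delta_y\|^2 = \frac{\rk E_i}{N} \leq \frac{k}{N} \qquad \text{for all } y \in \Omega.
\]
Put $w := \delta_u - \delta_v$. Then $\|E_i w\|^2 \leq 4k/N$ for every $i$, while $\sum_i \|E_i w\|^2 = 2$. So at least $N/(2k)$ of the mutually orthogonal vectors $E_i w$ are nonzero, and $\dim \cA(c)w \geq N/(2k)$.

The space $\cA(c)w$ is spanned by the vectors $J_s w$. Thus at least $N/(2k)$ colors $s$ have $J_s w \neq 0$, and at least $N/(4k)$ of these have valency at most $4k$. For such a color, the sets $\{z : c(z,u) = s\}$ and $\{z : c(z,v) = s\}$ are different and have the same size. So some $z$ has $c(z,u) = s \neq c(z,v)$. Different colors $s$ give different points $z$. \qedhere
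\end{enumerate}
\end{proof}

\subsection{Proof of Proposition~\ref{prop:few}}

We abbreviate $S = S(x)$ and $T = T(x)$. The group $H$ preserves $c(x,\cdot)$. So it preserves $S$, its orbits on $S$ have size at most $2k$, and its orbits on $T$ have size at most $8k^2$. The next lemma says that there are many ways to halve an orbit.

\begin{lemma} \label{lem:halve}
Let $Q \leq H$ and $y \in S$, and suppose that the orbit $O := Qy$ has more than one point. Then at least $N/(8k^2)$ points $z \in T$ satisfy $|Q_z y| \leq |O|/2$.
\end{lemma}

\begin{proof}
Say that $z \in T$ is \emph{good for} $y' \in O$ if at most $|O|/2$ points $y'' \in O$ have $c(z,y'') = c(z,y')$. Take distinct $u,v \in O$. Lemma~\ref{lem:distinguish}(b) provides at least $N/(4k)$ points $z$ with $\val(u,z) \leq 4k$ for which $c(z,\cdot)$ is not constant on $O$. By \eqref{eq:val}, these points lie in $T$. Each of them is good for some point of $O$, namely for any point in a smallest class of $c(z,\cdot)$ on $O$.

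The group $Q$ preserves goodness and is transitive on $O$. So every point of $O$ has the same number of good points, and this number is at least $N/(4k|O|) \geq N/(8k^2)$. If $z$ is good for $y$, then $|Q_z y| \leq |O|/2$, because $Q_z$ preserves $c(z,\cdot)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
For a tuple $\bar z = (z_1, \ldots, z_b) \in T^b$, let $H_{\bar z}$ be its pointwise stabilizer. We count in two ways the pairs consisting of a tuple $\bar z$ and a subgroup of the form $H_y$, $y \in S$, that contains $H_{\bar z}$.

Fix $y \in S$, and choose the entries of $\bar z$ one at a time. Let $Q$ be the pointwise stabilizer of the entries chosen so far. If $Q$ moves $y$, choose the next entry as in Lemma~\ref{lem:halve}. Otherwise choose any point of $T$. By Lemma~\ref{lem:distinguish}(a), there are at least $N/(8k^2)$ choices in this case as well. At the end, $H_{\bar z}$ fixes $y$, since $2k/2^b < 2$. Hence at least $N^b/q$ tuples satisfy $H_{\bar z} \leq H_y$.

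Now fix a tuple $\bar z$, of which there are at most $N^b$. We have $|H : H_{\bar z}| \leq (8k^2)^b = q$. A subgroup between $H_{\bar z}$ and $H$ is generated by $H_{\bar z}$ and at most $\log q$ of its cosets, as each new generator at least doubles the order. So there are at most $q^{\log q}$ such subgroups.

Comparing the two counts, the number of distinct subgroups $H_y$ is at most $q \cdot q^{\log q} = f(k)$.
\end{proof}

\subsection{Groups with small character degrees}

Proposition~\ref{prop:few} also lets us find large Abelian subgroups.

\begin{lemma}[cf. {\cite{IP64, CHMN15}}] \label{lem:abelian}
Let $R$ be a group given by its multiplication table, and suppose that its irreducible complex representations have degree at most $d$, where $d \geq 2$. In polynomial time, we can find an Abelian subgroup of index at most $2d^2 f(d^2)$.
\end{lemma}

\begin{proof}
Partition the elements of $R$ according to their centralizers, and return the subgroup generated by a largest part. If $C_R(y) = C_R(y')$, then $y \in C_R(y')$. So this subgroup is Abelian.

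To bound its index, color each pair $(g,h) \in R \times R$ by the conjugacy class of $g^{-1}h$. This is a homogeneous coherent configuration, and its algebra is the center of the group algebra $\C R$, acting on $\C R$. The primitive central idempotents are projections of ranks $\chi(1)^2$, so the multiplicity is at most $k := d^2$.

Conjugation by $R$ preserves the colors and fixes $1$. Let $H$ be the group that it induces on $T(1)$. For $y \in S(1)$, the preimage of $H_y$ in $R$ is $C_R(y)$. By Lemma~\ref{lem:distinguish}(a) and Proposition~\ref{prop:few}, at least $|R|/(2k f(k))$ elements of $S(1)$ have a common centralizer.
\end{proof}

\section{Constructing the small domains} \label{sec:covers}

We can now build the objects that play the role of the simple factors of the socle.

\begin{definition}
An \emph{Abelian cover} of a colored graph $\gamma$ on $V$ is a pair $(\Delta, A)$ such that:
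\begin{itemize}
\item $\Delta \subseteq V \times V$ is nonempty and invariant under $\Aut(\gamma)$, and
\item $A \leq \Sym(\Delta)$ is Abelian and semiregular, and it commutes with the action of $\Aut(\gamma)$ on $\Delta$.
\end{itemize}
Its \emph{degree} is the number of $A$-orbits on $\Delta$, and its \emph{support} is the set of first coordinates of the pairs in $\Delta$.
\end{definition}

The elements of $A$ need not come from automorphisms of $\gamma$. For example, in a cycle we may take $\Delta$ to be the set of directed edges, and let $A$ be generated by the map that advances each directed edge one step in its own direction. This cover has degree $2$.

Put $F(k) := (4kf(k))^2 \cdot 2k^4 f(k^4)$, so that $F(k) = 2^{O(\log^4 k)}$.

\begin{theorem} \label{thm:covers}
Given $k$ and a colored graph $\gamma$ on a set $V$ of size $n$ with $\mu(\gamma) \leq k$, we can compute Abelian covers of $\gamma$, each of degree at most $F(k)$, whose supports partition $V$. The running time is $2^{O(\log^{\kappa} k)} n^{O(1)}$.
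\end{theorem}

The main work is to find one cover inside one fiber.

\begin{proposition} \label{prop:onecover}
Given $k$ and a homogeneous coherent configuration $c$ on a set $\Omega$ of size $N$ with $\mu(c) \leq k$, we can compute an Abelian cover of $c$ of degree at most $F(k)$ in time $2^{O(\log^{\kappa} k)} N^{O(1)}$.
\end{proposition}

For the next two subsections, we fix $c$ as in the proposition and keep the notation of Section~\ref{sec:stabilizers}.

\subsection{A configuration on pairs}

A \emph{local isomorphism} from $x$ to $x'$ is a bijection $T(x) \to T(x')$ that sends $x$ to $x'$ and preserves $c$. Let $H^x$ be the group of local isomorphisms from $x$ to itself. Consider the triples $(x,y,z)$ with $y,z \in S(x)$. Two such triples have the same \emph{type} if a local isomorphism carries one to the other.

\begin{lemma} \label{lem:types}
The partition of these triples into types can be computed in time $2^{O(\log^{\kappa} k)} N^{O(1)}$.
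\end{lemma}

\begin{proof}
For each $x,x' \in \Omega$, form the disjoint union of a copy of $T(x)$ and a copy of $T(x')$. Keep the colors $c$ inside each copy, and give all pairs across the two copies one new color. Recolor the vertices of the first copy by $c(x,\cdot)$ and those of the second by $c(x',\cdot)$, using a fresh set of diagonal colors. Each diagonal color occurs at most $16k^2$ times, so Lemma~\ref{lem:window}(b) gives the automorphism group.

An automorphism sending $x$ in the first copy to $x'$ in the second restricts to a local isomorphism. Conversely, a local isomorphism and its inverse together form such an automorphism. So $(x,y,z)$ and $(x',y',z')$ have the same type if and only if their copies lie in the same orbit on triples.
\end{proof}

We now define a colored graph $\eta$ whose vertex set is $\Omega^2$. For $\alpha = (x,y)$ and $\beta = (x',y')$, the color $\eta(\alpha,\beta)$ records:
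\begin{enumerate}[label=(\roman*)]
\item the colors $c(x,x')$ and $c(y,y')$;
\item whether $\beta = (y,x)$; and
\item the type of $(x,y,y')$ if $x = x'$ and $y,y' \in S(x)$, and a blank symbol otherwise.
\end{enumerate}
Let $\widehat c$ be the coherent closure of $\eta$. Automorphisms of $c$ restrict to local isomorphisms, so $\Aut(c)$ preserves $\eta$ and hence $\widehat c$.

By (i), the algebra $\cA(\widehat c)$ contains $\cA(c) \otimes \cA(c)$. Tensoring the projections from Lemma~\ref{lem:mult}(b) shows that
\begin{equation} \label{eq:ksquared}
\mu(\widehat c) \leq k^2.
\end{equation}

Say that $\alpha, \beta \in \Omega^2$ are \emph{tied} if the basic relation of $\widehat c$ containing $(\alpha,\beta)$ is thin. This is an equivalence relation. Indeed, diagonal relations are thin, and so are transposes of thin relations. The composition of two thin basic relations is thin and has its matrix in $\cA(\widehat c)$, so it is a union of thin basic relations.

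\begin{lemma} \label{lem:tied}
Let $x,y \in \Omega$.
\begin{enumerate}[label=(\alph*)]
\item The pairs $(x,y)$ and $(y,x)$ are tied.
\item If $y,y' \in S(x)$ have the same stabilizer in $H^x$, then $(x,y)$ and $(x,y')$ are tied.
\end{enumerate}
\end{lemma}

\begin{proof}
By (ii), the basic relation in (a) is contained in the graph of the map that swaps coordinates.

By (iii), the basic relation in (b) consists of pairs $((x_1,y_1),(x_1,y_1'))$ for which $(x_1,y_1,y_1')$ has the type of $(x,y,y')$. Suppose that $(x_1,y_1,y_1')$ and $(x_1,y_1,y_1'')$ both have this type, and let $\varphi, \psi$ be local isomorphisms carrying $(x,y,y')$ to them. Then $\varphi^{-1}\psi \in H^x$ fixes $y$. It therefore fixes $y'$, and so $y_1' = y_1''$. The same argument with the roles of $y$ and $y'$ exchanged shows that $(x_1,y_1')$ determines $y_1$. So the relation is thin.
\end{proof}

\begin{lemma} \label{lem:bigclass}
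Some class of tied pairs has at least $\theta^2$ elements, where $\theta := N/(4kf(k))$.
\end{lemma}

\begin{proof}
For each $x$, divide $S(x)$ into \emph{parts} according to the stabilizer in $H^x$. By Proposition~\ref{prop:few}, there are at most $f(k)$ parts. Call $(x,y)$ \emph{near} if $y \in S(x)$. By \eqref{eq:val} this relation is symmetric, and by Lemma~\ref{lem:distinguish}(a) there are at least $N^2/(2k)$ near pairs.

Call a near pair $(y,x)$ \emph{light} if the part of $S(y)$ containing $x$ has fewer than $\theta$ points. There are at most $N f(k)\theta = N^2/(4k)$ light pairs. So at least $N^2/(4k)$ near pairs $(x,y)$ are such that $(y,x)$ is not light. Averaging over the at most $Nf(k)$ choices of a point $x$ and a part of $S(x)$, we find a point $x$ and a set $Y$ inside a single part of $S(x)$, such that $|Y| \geq \theta$ and $(y,x)$ is not light for any $y \in Y$.

By Lemma~\ref{lem:tied}(b), the pairs $(x,y)$ with $y \in Y$ lie in one class. By Lemma~\ref{lem:tied}(a), that class contains each $(y,x)$. By Lemma~\ref{lem:tied}(b) again, it contains $(y,x')$ for every $x'$ in the part of $S(y)$ containing $x$. This gives at least $\theta$ pairs with first coordinate $y$, for each $y \in Y$.
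\end{proof}

\subsection{Proof of Proposition~\ref{prop:onecover}}

\begin{proof}
Compute $\widehat c$ using Lemma~\ref{lem:types} and the Weisfeiler--Leman algorithm. For a fiber $\Delta$ of $\widehat c$, let $R_\Delta$ be the set of thin basic relations contained in $\Delta \times \Delta$. By biregularity, each of them is the graph of a permutation of $\Delta$. These permutations form a group, since a composition of two of them has valency $1$ and so is a single basic relation.

The group $R_\Delta$ is semiregular, because a basic relation that meets the diagonal is contained in it. Its orbits are the nonempty intersections of $\Delta$ with the classes of tied pairs. Since $\Aut(c)$ preserves every basic relation of $\widehat c$, it preserves $\Delta$ and commutes with $R_\Delta$.

We choose a fiber $\Delta$ for which $R := R_\Delta$ has the fewest orbits. Let $C$ be the class from Lemma~\ref{lem:bigclass}. The fibers partition $\Omega^2$, so some fiber $\Delta'$ satisfies $|C \cap \Delta'|/|\Delta'| \geq \theta^2/N^2$. All orbits of $R_{\Delta'}$ have size $|C \cap \Delta'|$. Hence $R_{\Delta'}$, and therefore also $R$, has at most $N^2/\theta^2 = (4kf(k))^2$ orbits.

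Next, we bound the character degrees of $R$. The permutation matrices of $R$ lie in the algebra of the restriction of $\widehat c$ to $\Delta$. Decompose this algebra as in \eqref{eq:wedderburn}. By \eqref{eq:ksquared} and Lemma~\ref{lem:mult}(c),(d), all of its blocks satisfy $d_j \leq m_j \leq k^2$. So $\C^{\Delta}$ is a direct sum of $R$-invariant subspaces of dimension at most $k^2$. As $R$ is semiregular, $\C^{\Delta}$ contains every irreducible representation of $R$. These representations thus have degree at most $k^2$.

We have $|R| \leq |\Delta| \leq N^2$, so we can write down the multiplication table of $R$. Lemma~\ref{lem:abelian} gives an Abelian subgroup $A \leq R$ of index at most $2k^4 f(k^4)$. Each $R$-orbit splits into $|R:A|$ orbits of $A$, so $(\Delta, A)$ is an Abelian cover of degree at most $F(k)$. Every step after Lemma~\ref{lem:types} takes polynomial time.
\end{proof}

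\subsection{Covering all vertices}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Let $U$ be the union of the supports of the covers found so far. It is initially empty, and it is always invariant under $\Aut(\gamma)$. While $U \neq V$, refine the diagonal colors of $\gamma$ by marking the vertices of $U$, and let $c$ be the coherent closure of the result. Then $\Aut(c) = \Aut(\gamma)$, and $U$ is a union of fibers of $c$.

Choose a fiber $\Omega$ outside $U$. By Lemma~\ref{lem:mult}(c), the restriction of $c$ to $\Omega$ has multiplicity at most $k$, so we may apply Proposition~\ref{prop:onecover} to it. Every automorphism of $\gamma$ restricts to an automorphism of this configuration. Hence we obtain an Abelian cover of $\gamma$, whose support is nonempty and disjoint from $U$. The process ends after at most $n$ rounds.
\end{proof}

\begin{remark} \label{rem:unknown}
It is not necessary to know $k$ in advance. For any $k \geq 2$, the procedure returns valid covers within the stated time. The hypothesis $\mu(\gamma) \leq k$ is only used to bound their degrees. We may therefore try $k = 2, 4, 8, \ldots$ until all degrees are at most $F(k)$.
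\end{remark}

\section{Isomorphism for graphs of bounded eigenvalue multiplicity}

It remains to combine the covers with the algorithm of Section~\ref{sec:twisted}. The theorems of the introduction will follow from this statement.

\begin{theorem} \label{thm:aut}
Given a colored graph $\gamma$ on $n$ vertices with $\mu(\gamma) \leq k$, we can compute generators for $\Aut(\gamma)$ deterministically in time $2^{O(\log^{4\kappa} k)} n^{O(1)}$.
\end{theorem}

\subsection{Embedding into a product of wreath products} \label{sec:embedding}

Let $(\Delta_1,A_1), \ldots, (\Delta_r,A_r)$ be the covers from Theorem~\ref{thm:covers}, and let $K_i \leq F(k)$ be their degrees. The sets $\Delta_i$ are disjoint, because their supports are. Put $D := \bigcup_i \Delta_i$, so that $|D| \leq n^2$. The map $\pi : D \to V$ taking a pair to its first coordinate is surjective.

Choosing a point in each $A_i$-orbit identifies $\Delta_i$ with $A_i \times \{1, \ldots, K_i\}$. Under this identification, the centralizer of $A_i$ in $\Sym(\Delta_i)$ is $A_i \wr \Sym(K_i)$. So we can write down generators for
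\[
G_0 := \prod_{i=1}^{r} A_i \wr \Sym(K_i) \leq \Sym(D).
\]
By the definition of a cover, $\Aut(\gamma)$ acts on $D$ through a subgroup of $G_0$. This action is faithful, because $\pi$ is surjective and equivariant.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
View $\Gamma$ as a colored graph, with one color each for the diagonal, the edges, and the non-edges. Its adjacency matrix is symmetric and lies in the algebra of the coherent closure. By Lemma~\ref{lem:mult}(a), we have $\mu(\Gamma) \leq k$, and the construction above applies.
\end{proof}

\subsection{Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Construct $G_0$ as in Section~\ref{sec:embedding}. Define a string $\sigma$ on $D \times D$ by $\sigma(\alpha,\beta) := \gamma(\pi\alpha, \pi\beta)$, and let $G := \Aut_{G_0}(\sigma)$.

The value $\sigma(\alpha,\beta)$ is a diagonal color exactly when $\pi\alpha = \pi\beta$. So each $g \in G$ permutes the sets $\pi^{-1}(x)$ and induces a permutation of $V$, which preserves $\gamma$. Conversely, each automorphism of $\gamma$ acts on $D$ as an element of $G$ that induces it. Hence $G$ maps onto $\Aut(\gamma)$, and it suffices to compute $G$.

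We do so by cutting down $G_0$, one set $\Delta_i \times \Delta_j$ at a time. The group $A_i \times A_j$ acts on this set coordinatewise, also when $i = j$. It is Abelian and semiregular, it commutes with $G_0$, and it has $K_iK_j \leq F(k)^2$ orbits. By Proposition~\ref{prop:twisted}, we can replace the current group by the subgroup that preserves $\sigma$ on $\Delta_i \times \Delta_j$ in time
\[
2^{O(\log^{\kappa} F(k))} n^{O(1)} = 2^{O(\log^{4\kappa} k)} n^{O(1)}.
\]
After at most $n^2$ such steps, the current group is $G$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:matrices}]
Let $M_1$ and $M_2$ be indexed by disjoint sets $V_1$ and $V_2$. We define a colored graph $\gamma$ on $V_1 \cup V_2$. For $x,y \in V_i$, the color $\gamma(x,y)$ records the entry $M_i(x,y)$ and whether $x = y$. All pairs with one vertex in each set receive one further color. To write down $\gamma$, we only need to know which entries are equal.

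The matrix $M_1 \oplus M_2$ lies in the algebra of the coherent closure of $\gamma$, and it has at most $2k$ Jordan blocks of any given size and eigenvalue. So $\mu(\gamma) \leq 2k$ by Lemma~\ref{lem:mult}(a), and we compute $\Aut(\gamma)$ by Theorem~\ref{thm:aut}.

Every automorphism of $\gamma$ either preserves or exchanges $V_1$ and $V_2$. The matrices are permutationally similar if and only if some automorphism exchanges them, and then one of the generators does. The restriction of such a generator to $V_1$ is a permutational similarity. Applying Theorem~\ref{thm:aut} to the restriction of $\gamma$ to $V_1$, which has multiplicity at most $k$, gives the rest of the coset. This proves Theorem~\ref{thm:matrices}.

Theorem~\ref{thm:main} is the case of adjacency matrices. These are symmetric, so the number of Jordan blocks with a given eigenvalue is its multiplicity.
\end{proof}

\section{Conclusion}

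We showed that isomorphism of graphs of eigenvalue multiplicity at most $k$ can be decided in time $2^{(\log k)^{O(1)}} n^{O(1)}$, improving on $k^{O(k)} n^{O(1)}$. The proof confines all calls to \algprobm{String Isomorphism} to domains of size $2^{O(\log^4 k)}$, and the remaining work is polynomial in $n$ and in that size. We close with three questions.

\begin{question}
Does every colored graph of multiplicity at most $k$ have Abelian covers of degree $k^{O(1)}$ whose supports partition the vertices, and can they be found efficiently?
\end{question}

Covers of polynomial degree, found in comparable time, would lower the exponent $4\kappa$ to $\kappa$. The dependence on $k$ would then match the dependence on the domain size in Theorem~\ref{thm:Babai}. Most of our loss comes from counting intermediate subgroups in Proposition~\ref{prop:few}.

\begin{question}
Can a canonical form for graphs of eigenvalue multiplicity at most $k$ be computed in time $2^{(\log k)^{O(1)}} n^{O(1)}$?
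\end{question}

Our algorithm makes arbitrary choices of fibers and subgroups. These are harmless when computing an automorphism group, but would have to be made canonically.

\begin{question}
Suppose that all eigenvalues but one have multiplicity at most $k$. Can isomorphism be decided in time $n^{(\log k)^{O(1)}}$?
\end{question}

This class includes the graphs whose adjacency matrix has rank at most $k$. Lemma~\ref{lem:distinguish} uses the bound on every eigenspace, so a different source of small domains would be needed.

\end{document}
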